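\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathbb M}
\newcommand{\cP}{\mathcal P}
\newcommand{\tH}{\tilde H}
\newcommand{\tC}{\tilde C}
\newcommand{\ty}[1]{\langle #1\rangle}
\newcommand{\dfn}{\textbf}

\begin{document}

\title[Equivariant loop spaces and configuration spaces]{Bigraded homology of
$\Z/2$-equivariant iterated loop spaces and configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Fix a finite-dimensional real representation $V$ of $\Z/2$.  It gives rise to
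two closely related families of $\Z/2$-spaces: the loop spaces
$\Omega^V\Sigma^VX$, and the spaces $B_m(V)$ of $m$-element subsets of $V$.  In
this paper we calculate their $RO(\Z/2)$-graded homology, with coefficients in
the constant Mackey functor $\Z/2$.  We then replace $V$ by a manifold with
involution, such as the complex locus of a real algebraic variety.

Without a group action these calculations are due to Kudo and Araki \cite{KA},
Browder \cite{Br} and Cohen \cite{C}, and for manifolds to B\"odigheimer, Cohen
and Taylor \cite{BCT}.  Hill \cite{Hi} began the search for an equivariant
version of Cohen's theory, and treated the case where $V$ is the sign
representation.  Behrens and Wilson \cite{BW} computed the homology of
$\Omega^VS^{V+1}$ for $V$ the regular representation, and this one space has
since been studied in depth by Carrick, Guillou and Petersen \cite{CGP}.
Equivariant Dyer--Lashof operations are constructed in \cite{Wi,BW,CGP}.  For
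configuration spaces there are stability theorems \cite{BQV}, and the cohomology
of the \emph{ordered} Euclidean configuration spaces was found by Dugger and
Hazel \cite{DH}.  We know of no earlier calculation for general $V$, either of
the loop spaces or of $B_m(V)$.

\medskip

We need some notation to describe the answer.  Write $\R_-$ for the sign
representation, $\R^{p,q}$ for $\R^{p-q}\oplus\R_-^q$, and $S^{p,q}$ for its
one-point compactification.  Thus $\C$, with conjugation, is $\R^{2,1}$.
Homology is bigraded accordingly, and is a module over the cohomology ring $\M_2$
of a point.  In bidegree $(p,q)$ one calls $p$ the topological degree and $q$ the
weight.  Our formulas are simpler in terms of the \dfn{fixed degree} $p-q$, so we
say that the bidegree $(n,n-f)$ has \dfn{type} $\ty{n,f}$.  A representation $W$
has type $\ty{\dim W,\dim W^{\Z/2}}$.

From now on let
\[ V=\R^a\oplus\R_-^b,\qquad d=a+b. \]
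Given a type $\ty{n,f}$, arrange the $d$ integers
\begin{equation}\label{eq:list}
 2f,\ 2f+1,\ \ldots,\ 2f+a-1,\qquad n,\ n+1,\ \ldots,\ n+b-1
\end{equation}
in increasing order, with repetitions, as
$\phi_0\le\phi_1\le\cdots\le\phi_{d-1}$.  Define
\[ Q_i\ty{n,f}=\ty{2n+i,\ \phi_i},\qquad 0\le i\le d-1. \]
A sequence $I=(i_1,\ldots,i_k)$ is \dfn{admissible} if
$0\le i_1\le\cdots\le i_k\le d-1$; the empty sequence is allowed.  We put
$\ell(I)=k$ and $Q_I=Q_{i_1}\circ\cdots\circ Q_{i_k}$.  Finally, let $F_m(V)$ be
the ordered configuration space and set
\[ D_m(V;X)=F_m(V)_+\wedge_{\Sigma_m}X^{\wedge m}. \]
In particular $D_m(V;S^0)=B_m(V)_+$.  Our main result is the following.

\begin{thm}\label{th:main}
Let $V$ be as above and let $W$ be any representation, of type $\theta$.  Then
$\tH_{*,*}(D_m(V;S^W))$ is free over $\M_2$.  It has a basis indexed by the
finite sets $S$ of admissible sequences such that $\sum_{I\in S}2^{\ell(I)}=m$,
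and the basis element indexed by $S$ has type $\sum_{I\in S}Q_I\theta$.
\end{thm}

Each basis element is the fundamental class of an explicit closed
$\Z/2$-manifold.  To record the theorem in one formula, define the \dfn{rank
series} of a free module to be the sum of $x^py^q$ over the bidegrees $(p,q)$ of
a basis, and put $[\ty{n,f}]=x^ny^{n-f}$.  The rank series of
$\tH_{*,*}(D_m(V;S^W))$ is then the coefficient of $u^m$ in
\[ \cP_V(\theta)=\prod_{I\text{ admissible}}
   \bigl(1+u^{2^{\ell(I)}}[Q_I\theta]\bigr). \]

Next we turn to loop spaces.  Suppose $\tH_{*,*}(X)$ is free, choose a
homogeneous basis, and form the basic Lie products $\lambda$ in these generators,
as in the Hilton--Milnor theorem.  To a product with $l$ letters assign the type
\[ \theta_\lambda=(\text{sum of the types of the letters})+(l-1)\ty{d-1,a-1}. \]

\begin{thm}\label{th:loop}
Let $V\ne0$, and let $X$ be a finite pointed $\Z/2$-CW complex such that $X$ and
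$X^{\Z/2}$ are connected.  Then $H_{*,*}(\Omega^V\Sigma^VX)$ is free over $\M_2$
if and only if
\begin{enumerate}[(i)]
\item $\tH_{*,*}(X)$ is free, and
\item either $a\ge1$ or the rank of $\tH_{*,*}(X)$ is at most one.
\end{enumerate}
When these conditions hold there is a basis indexed by the finite sets $S$ of
pairs $(I,\lambda)$, with $I$ admissible and $\lambda$ a basic product.  The
element indexed by $S$ has type $\sum_{(I,\lambda)\in S}Q_I\theta_\lambda$.
\end{thm}

A $\Z/2$-space of finite type is called \dfn{maximal} if it has the same total
mod $2$ Betti number as its fixed set.  The notion comes from real algebraic
geometry, and it is equivalent to freeness of the bigraded homology
(Corollary~\ref{co:free}).  Here is an equivariant form of the theorem of
B\"odigheimer, Cohen and Taylor.

\begin{thm}\label{th:variety}
Let $M$ be the complex locus of a smooth quasi-projective real variety of pure
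dimension $e$.  Suppose $M$ is maximal, and let $\theta_1,\ldots,\theta_r$ be the
types of a basis of $H_{*,*}(M)$.  Then $\ty{2e,e}-\theta_i$ is the type of a
representation $U_i$, each $H_{*,*}(B_m(M))$ is free, and its rank series is the
coefficient of $u^m$ in
\[ \cP_{U_1}(\theta_1)\cdots\cP_{U_r}(\theta_r). \]
\end{thm}

A version with compact supports holds for much more general $M$, including
singular varieties; see Theorem~\ref{th:compact}.  We can also say exactly when a
configuration space is maximal.

\begin{thm}\label{th:maximal}
Let $M$ be the interior of a compact connected smooth $\Z/2$-manifold of positive
dimension, and let $m\ge1$.  Then $B_m(M)$ is maximal if and only if one of the
following holds:
\begin{enumerate}[(i)]
\item $M$ is maximal;
\item $m$ is even, and $M$ is a closed mod $2$ homology sphere on which $\Z/2$
acts freely.
\end{enumerate}
\end{thm}

For real algebraic curves this classification was recently obtained by Demory
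\cite{De}.  That symmetric products preserve maximality is a theorem of Franz
\cite{F}.

\begin{remark}
The method is borrowed from Dugger's calculation for Grassmannians
\cite[Section 6]{D}.  In a chart of the generators of a free $\M_2$-module, the
sums along columns and along diagonals are accessible, although they do not
determine the chart.  Dugger saw that a one-sided estimate on the weights, coming
from a comparison with singular cohomology, is then forced to be an equality.  No
differentials need to be found.  In our setting the estimate comes from the
dimensions of the fixed sets of cycles, and the diagonal sums come from
\cite{BCT}.  The basis criterion of \cite[Section 2]{BW} is related, but it
requires the images of the proposed generators in the homology of the fixed set.
We only use the Betti numbers of the fixed set.
\end{remark}

\subsection*{Open questions}
\begin{enumerate}[(1)]
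\item Our results are additive.  What are the Pontryagin products and the Adem
relations in terms of the basis of Theorem~\ref{th:main}?
\item What is $H_{*,*}(\Omega^V\Sigma^VX)$ when the conditions of
Theorem~\ref{th:loop} fail?
\item For a maximal manifold $M$ that is not a real variety, we obtain the
weights for $B_m(M)$ with compact supports.  The ordinary homology is also free,
but our duality argument does not give its weights.  What are they?
\end{enumerate}

\subsection*{Organization of the paper}
Section~\ref{se:background} collects the facts about bigraded homology that we
use.  The cycles are built in Section~\ref{se:cycles}, the Betti numbers of the
fixed sets are analyzed in Section~\ref{se:fixed}, and the two are compared in
Section~\ref{se:proof} to prove Theorem~\ref{th:main}.  Loop spaces are treated
in Section~\ref{se:loop} and manifolds in Section~\ref{se:manifolds}.
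Section~\ref{se:examples} contains examples.

The involution on a space or module is always called $\sigma$.  Singular homology
has coefficients in $\F_2$.

\section{Background on equivariant homology}
\label{se:background}

The ring $\M_2$ is commutative.  It is the direct sum of a polynomial ring
$\F_2[\tau,\rho]$, with $\tau\in\M_2^{0,1}$ and $\rho\in\M_2^{1,1}$, and an ideal
called the negative cone, each element of which is killed by a power of $\tau$;
see \cite[Section 2]{D}.  An element of $\M_2^{p,q}$ lowers homological bidegrees
by $(p,q)$.  The forgetful maps $\psi\colon\tH_{p,q}(Y)\to\tH_p(Y)$ are linear
over a ring map $\psi\colon\M_2\to\F_2$.  The only homogeneous elements of $\M_2$
not killed by $\psi$ are the powers $\tau^e$, $e\ge0$.

\subsection*{Chain complexes}
Let $H$ be the Eilenberg--Mac~Lane spectrum representing our theory.  For a
pointed $\Z/2$-CW complex $Y$, let $\tC(Y)$ be the reduced mod $2$ chain complex,
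regarded as a complex of $\F_2[\Z/2]$-modules.  Homotopy classes of $H$-module
maps $H\wedge Y\to H\wedge Y'$ are the same as equivariant chain homotopy classes
of equivariant maps $\tC(Y)\to\tC(Y')$; see \cite{DHM}.  We write $Y\sim Y'$ if
$H\wedge Y\simeq H\wedge Y'$ as $H$-modules, that is, if $\tC(Y)$ and $\tC(Y')$
are equivariantly chain homotopy equivalent.  This relation respects wedges and
smash products, and it preserves bigraded homology and cohomology.  It also
preserves the singular homology of fixed sets, because the additive functor
$A\mapsto A^{\Z/2}/(1+\sigma)A$ takes $\tC(Y)$ to $\tC(Y^{\Z/2})$.

Let $S^s_{\mathrm{an}}$ be the $s$-sphere with the antipodal action.  We use the
reduced form of the structure theorem of C.~May.

\begin{thm}[May \cite{Ma}]\label{th:May}
Every finite pointed $\Z/2$-CW complex is $\sim$ to a finite wedge of spaces
$S^{p,q}$ with $p\ge q\ge0$ and spaces $S^j\wedge(S^s_{\mathrm{an}})_+$ with
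$j,s\ge0$.
\end{thm}

The following consequence is known; compare \cite{SFO}.

\begin{cor}\label{co:free}
For a finite pointed $\Z/2$-CW complex $Y$ the following are equivalent: $Y$ is
maximal; $Y$ is $\sim$ to a wedge of representation spheres; $\tH_{*,*}(Y)$ is
free; $\tH_{*,*}(Y)$ embeds in a free module.

If these hold, and a basis has types $\ty{n_\beta,f_\beta}$, then $\psi$ takes it
to a basis of $\tH_*(Y)$ and $\sum_\beta z^{f_\beta}$ is the reduced Poincar\'e
polynomial of $Y^{\Z/2}$.
\end{cor}

\begin{proof}
A representation sphere contributes $1$ to the reduced total Betti numbers of
both $Y$ and $Y^{\Z/2}$.  An antipodal summand contributes $2$ and $0$.  So $Y$
is maximal exactly when there are no antipodal summands.

The homology of an antipodal summand is nonzero, and $\tau$ acts bijectively on
it.  A free module has no such submodule: an element divisible by every power of
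$\tau$ has its coordinates in the negative cone, and so is killed by a power of
$\tau$.  This proves the equivalences.  The last assertion is clear for a wedge
of representation spheres.
\end{proof}

\subsection*{Fundamental classes}
The next lemma is an application of Smith's chain construction.  See Hazel
\cite{Ha} for a general theory of equivariant fundamental classes.

\begin{lemma}\label{le:fund}
Let $P$ be a closed smooth $\Z/2$-manifold of pure dimension $n$, and let
$0\le f\le n$.  If all components of $P^{\Z/2}$ have dimension at most $f$, then
there is a class of type $\ty{n,f}$ in $H_{*,*}(P)$ whose image under $\psi$ is
the fundamental class.
\end{lemma}

\begin{proof}
Triangulate $P$ equivariantly, so that each invariant simplex is pointwise fixed.
Let $z_n$ be the sum of the $n$-simplices.  Suppose $z_j$ is an invariant
$j$-cycle and $j>f$.  Then $\Z/2$ acts freely on the $j$-simplices, so
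$z_j=(1+\sigma)c_j$ for some chain $c_j$.  The cycle $z_{j-1}=\partial c_j$ is
invariant, since $(1+\sigma)\partial c_j=\partial z_j=0$.  Continue until $z_f$
is reached.

The complex $\tC(S^{n,n-f})$ has $\F_2$ in degree $f$ and $\F_2[\Z/2]$ in each
degree from $f+1$ to $n$.  Its lowest differential is the augmentation and the
others are $1+\sigma$.  Sending the generators to $z_f,c_{f+1},\ldots,c_n$
defines an equivariant chain map, which takes the top cycle to $z_n$.
\end{proof}

\section{Cycles in configuration spaces}
\label{se:cycles}

We start by recalling the classical calculation.  For $d\ge1$ and $n\ge0$ the sum
$\bigoplus_m\tH_*(D_m(\R^d;S^n))$ is an algebra with operations
$Q_0,\ldots,Q_{d-1}$.  The operation $Q_i$ takes degree $j$ to degree $2j+i$ and
doubles $m$, and $Q_0$ is the squaring map.  Let $\iota$ be the fundamental class
of $D_1(\R^d;S^n)\simeq S^n$.  By \cite[Theorem 3.1]{C} the algebra is polynomial
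on the classes $Q_I\iota$ with $1\le i_1\le\cdots\le i_k\le d-1$.  Writing
exponents in base two gives the form we want.

\begin{thm}[Cohen]\label{th:Cohen}
The monomials $\prod_{I\in S}Q_I\iota$, where $S$ runs over the finite sets of
admissible sequences, are a basis of $\bigoplus_m\tH_*(D_m(\R^d;S^n))$.
\end{thm}

Now fix $V$ and $W$, with $V\neq0$, and let $\theta$ be the type of $W$.  Choose
an invariant inner product on $V$.  A \dfn{cycle} of size $m$ and type $\ty{n,f}$
is a manifold $P$ as in Lemma~\ref{le:fund}, together with an equivariant map
\[ P\longrightarrow F_m(V)\times_{\Sigma_m}(S^W)^m. \]
So each point of $P$ determines a configuration in $V$ with labels in $S^W$.
Projecting to $D_m(V;S^W)$ and applying Lemma~\ref{le:fund}, we get a class
$[P]\in\tH_{*,*}(D_m(V;S^W))$ of type $\ty{n,f}$.  Any choice of the class in
that lemma will do.

The simplest cycle is $P_\emptyset=S^W$, which maps to the configurations
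consisting of one labelled point at the origin.  It has size $1$ and type
$\theta$.

Let $P$ be a cycle of size $m$ and type $\ty{n,f}$.  Rescale so that all points
in its configurations have norm less than $\frac14$.  Let
$U=\R^{a'}\oplus\R_-^{b'}$ be a subrepresentation of $V$ of dimension $i+1$, with
unit sphere $S(U)$, and form the usual quadratic construction
\[ Q_UP=\bigl(S(U)\times P\times P\bigr)\big/\bigl((v,p,p')\sim(-v,p',p)\bigr). \]
This is a closed manifold of dimension $2n+i$, on which $\Z/2$ acts diagonally.
Send $[v,p,p']$ to the union of the configuration of $p$ translated by $v$ and
the configuration of $p'$ translated by $-v$.  This map is equivariant, and its
configurations lie in the shell $\frac34<|w|<\frac54$.

\begin{lemma}\label{le:Q}
For each $0\le i\le d-1$ one can choose $U$ so that $Q_UP$ is a cycle of size
$2m$ and type $Q_i\ty{n,f}$.
\end{lemma}

\begin{proof}
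A point $[v,p,p']$ is fixed in two cases.  Either $\sigma v=v$ and both $p$ and
$p'$ are fixed, or $\sigma v=-v$ and $p'=\sigma p$.  Points of the first kind
occur only if $a'>0$, and form components of dimension at most $2f+a'-1$.  Points
of the second kind occur only if $b'>0$, and form components of dimension
$n+b'-1$.

The entries $\phi_0,\ldots,\phi_i$ consist of an initial segment of each of the
two progressions in \eqref{eq:list}.  Take $a'$ and $b'$ to be the lengths of
these segments.  Then every fixed component has dimension at most $\phi_i$.  Also
$\phi_i\le 2n+i$, because $f\le n$ and both segments have length at most $i+1$.
\end{proof}

Applying the lemma repeatedly to $P_\emptyset$ produces, for each admissible $I$,
a cycle $P_I$ of size $2^{\ell(I)}$ and type $Q_I\theta$.

We want to multiply these cycles.  When $a=0$ there is no invariant direction
along which to place them side by side, so we use concentric shells.  Given a
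finite set $S$ of admissible sequences, number its nonempty members and multiply
the configurations of the $r$th one by $2^r$.  The resulting shells are disjoint
from each other and from the origin.  Taking unions of configurations therefore
makes
\[ P_S=\prod_{I\in S}P_I \]
into a cycle of size $\sum_{I\in S}2^{\ell(I)}$ and type
$\sum_{I\in S}Q_I\theta$.

\begin{prop}\label{pr:basis}
As $S$ runs over the sets with $\sum_{I\in S}2^{\ell(I)}=m$, the classes
$\psi[P_S]$ form a basis of $\tH_*(D_m(V;S^W))$.
\end{prop}

\begin{proof}
Forget the group action and include $V$ into $V\times\R$.  If a class in an
algebra over the little disks operad is represented by a closed manifold $P$,
then $Q_i$ of that class is represented by $S^i\times_{\Sigma_2}(P\times P)$.
Hence $P_I$ represents $Q_I\iota$.

In $V\times\R$ we may slide the different factors of $P_S$ vertically to
different heights.  No collisions occur, because the projections of the points to
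$V$ remain distinct.  It follows that the image of $\psi[P_S]$ in
$\tH_*(D_m(V\times\R;S^W))$ is the product $\prod_{I\in S}Q_I\iota$.  These
products are linearly independent, by Theorem~\ref{th:Cohen} for $\R^{d+1}$.  So
the classes $\psi[P_S]$ are independent, and by Theorem~\ref{th:Cohen} for $\R^d$
there are enough of them to be a basis.
\end{proof}

\section{Betti numbers of the fixed sets}
\label{se:fixed}

For $d,n\ge0$ put
\[ E_d(n;u)=\prod_{k\ge0}\ \prod_{0\le i_1\le\cdots\le i_k\le d-1}
 \bigl(1+u^{2^k}z^{2^kn+i_1+2i_2+\cdots+2^{k-1}i_k}\bigr). \]
By Theorem~\ref{th:Cohen}, the coefficient of $u^m$ is the reduced Poincar\'e
polynomial of $D_m(\R^d;S^n)$.  This remains true for $d=0$, where
$E_0(n;u)=1+uz^n$.  Note that $E_d(j;uz^n)=E_d(n+j;u)$.  Separating the sequences
that end in $d-1$ from the others shows that
\begin{equation}\label{eq:EHP}
 E_d(n;u)=E_{d-1}(n;u)\,E_d(2n+d-1;u^2)\qquad(d\ge1).
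\end{equation}

\begin{thm}[B\"odigheimer--Cohen--Taylor \cite{BCT}]\label{th:BCT}
Let $N$ be the interior of a compact smooth $d$-manifold, with mod $2$ Betti
numbers $\beta_j$.  The Poincar\'e polynomial of $B_m(N)$ is the coefficient of
$u^m$ in $\prod_jE_{d-j}(j;u)^{\beta_j}$.
\end{thm}

Define
\[ \Phi_{a,b}(n,f;u)=E_a(f;u)\prod_{j=0}^{b-1}E_{d-j}(n+j;u^2),\qquad d=a+b. \]

\begin{prop}\label{pr:fixed}
If $W$ has type $\ty{n,f}$, the reduced Poincar\'e polynomial of
$D_m(V;S^W)^{\Z/2}$ is the coefficient of $u^m$ in $\Phi_{a,b}(n,f;u)$.
\end{prop}

\begin{proof}
The space $D_m(V;S^W)$ is the Thom space of the bundle
$F_m(V)\times_{\Sigma_m}W^m$ over $B_m(V)$.  An invariant configuration is made
of fixed points and free orbits, so
\[ B_m(V)^{\Z/2}=\coprod_{r+2s=m}B_r(\R^a)\times B_s(N),\qquad
   N=(V-V^{\Z/2})/(\Z/2). \]
Over the piece indexed by $(r,s)$ the fixed subbundle has rank $rf+sn$.  The
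manifold $N$ is empty if $b=0$, and is $\R^{a+1}\times\R P^{b-1}$ otherwise.  Now
apply Theorem~\ref{th:BCT} and the mod $2$ Thom isomorphism.
\end{proof}

The series $\Phi$ satisfies two versions of \eqref{eq:EHP}, one for each
irreducible summand that can be removed from $V$.

\begin{lemma}\label{le:recursion}
One has
\begin{align*}
\Phi_{a,b}(n,f;u)&=\Phi_{a-1,b}(n,f;u)\,\Phi_{a,b}(2n+d-1,\,2f+a-1;\,u^2)
   &&\text{if }a\ge1,\\
\Phi_{a,b}(n,f;u)&=\Phi_{a,b-1}(n,f;u)\,\Phi_{a,b}(2n+d-1,\,n+b-1;\,u^2)
   &&\text{if }b\ge1.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{eq:EHP}, for $0\le j\le b-1$ we have
\[ E_{d-j}(n+j;u^2)=E_{d-1-j}(n+j;u^2)\,E_{d-j}\bigl((2n+d-1)+j;u^4\bigr). \]
Multiply these identities together.  For the first formula, multiply also by
$E_a(f;u)=E_{a-1}(f;u)E_a(2f+a-1;u^2)$.  For the second, leave $E_a(f;u)$ as it
is.  The factor $E_{d-1-j}(n+j;u^2)$ with $j=b-1$ equals $E_a(n+b-1;u^2)$, and it
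serves as the first factor of $\Phi_{a,b}(2n+d-1,n+b-1;u^2)$.
\end{proof}

Write $f_I^{a,b}(n,f)$ for the fixed degree of $Q_I\ty{n,f}$.  The next
proposition is the one-sided estimate that we need.

\begin{prop}\label{pr:estimate}
There are integers $g_I\ge f^{a,b}_I(n,f)$, one for each admissible $I$, such
that
\[ \Phi_{a,b}(n,f;u)=\prod_{I}\bigl(1+u^{2^{\ell(I)}}z^{g_I}\bigr). \]
\end{prop}

\begin{proof}
Suppose $d\ge1$, and consider the largest entry $\phi_{d-1}$ of \eqref{eq:list}.
If $a\ge1$ and $\phi_{d-1}=2f+a-1$, put $(a',b')=(a-1,b)$.  Otherwise $b\ge1$ and
$\phi_{d-1}=n+b-1$, and we put $(a',b')=(a,b-1)$.  In both cases
Lemma~\ref{le:recursion} gives
\begin{equation}\label{eq:rec}
 \Phi_{a,b}(n,f;u)=\Phi_{a',b'}(n,f;u)\,\Phi_{a,b}(2n+d-1,\phi_{d-1};u^2).
\end{equation}
Define $g_I^{a,b}(n,f)$ by induction on $d+\ell(I)$.  Set
$g^{a,b}_\emptyset(n,f)=f$, and for $I=(i_1,\ldots,i_k)$ with $k\ge1$ set
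\[ g^{a,b}_I(n,f)=\begin{cases}
 g_I^{a',b'}(n,f)&\text{if }i_k<d-1,\\
 g^{a,b}_{(i_1,\ldots,i_{k-1})}(2n+d-1,\phi_{d-1})&\text{if }i_k=d-1.
\end{cases} \]
By construction the products $\prod_I(1+u^{2^{\ell(I)}}z^{g_I})$ also satisfy
\eqref{eq:rec}.  They have constant term $1$, and for $d=0$ they equal
$1+uz^f=\Phi_{0,0}(n,f;u)$.  These properties determine a family of series
uniquely: use induction on $d$, and then on the exponent of $u$, for all $(n,f)$
at once.  This proves the product formula.

For the inequality, note that the $i$th smallest entry of a list cannot increase
when some entries are lowered or a new entry is added.  The topological degree of
$Q_I\ty{n,f}$ does not depend on $(a,b)$.  Applying the operations one at a time,
we conclude that $f_I^{a',b'}(n,f)\ge f_I^{a,b}(n,f)$ whenever $i_k<d-1$.  If
instead $i_k=d-1$, then by definition
\[ f_I^{a,b}(n,f)=f^{a,b}_{(i_1,\ldots,i_{k-1})}(2n+d-1,\phi_{d-1}). \]
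So $g_I\ge f_I$ follows by the same induction that defined $g_I$.
\end{proof}

\section{Proof of the main theorem}
\label{se:proof}

We now have classes that form a basis after forgetting the action, and we have a
bound on their fixed degrees.  The following lemma says that this is enough.  It
is a version of the counting argument in \cite[Section 6]{D}.

\begin{lemma}\label{le:count}
Let $Y$ be a finite pointed $\Z/2$-CW complex, and let
$\gamma_1,\ldots,\gamma_r\in\tH_{*,*}(Y)$ have types $\ty{n_\alpha,f_\alpha}$.
Assume that
\begin{enumerate}[(i)]
\item the classes $\psi(\gamma_\alpha)$ are a basis of $\tH_*(Y)$;
\item the reduced Poincar\'e polynomial of $Y^{\Z/2}$ is
$z^{g_1}+\cdots+z^{g_r}$, where $\sum f_\alpha\le\sum g_\alpha$.
\end{enumerate}
Then $\tH_{*,*}(Y)$ is free with basis $\gamma_1,\ldots,\gamma_r$, and
$\sum f_\alpha=\sum g_\alpha$.
\end{lemma}

\begin{proof}
Both $Y$ and $Y^{\Z/2}$ have reduced total Betti number $r$.  By
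Corollary~\ref{co:free}, $\tH_{*,*}(Y)$ has a homogeneous basis $e_1,\ldots,e_r$.
The topological degrees of this basis add up to $\sum n_\alpha$, and its fixed
degrees add up to $\sum g_\alpha$.

Write $\gamma_\alpha=\sum_\beta\mu_{\alpha\beta}e_\beta$ with homogeneous
$\mu_{\alpha\beta}\in\M_2$.  The determinant of $(\mu_{\alpha\beta})$ is
homogeneous.  Its bidegree is the sum of the bidegrees of the $e_\beta$ minus the
sum of the bidegrees of the $\gamma_\alpha$, which is $(0,e)$ with
$e=\sum f_\alpha-\sum g_\alpha$.  By (i) the determinant is not killed by $\psi$.
So $e\ge0$ and the determinant is $\tau^e$.  But $e\le0$ by (ii).  Hence $e=0$,
the determinant is $1$, and the matrix is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The case $V=0$ is trivial.  Otherwise let $Y=D_m(V;S^W)$.  This is a Thom space
over $B_m(V)$, and it has the equivariant homotopy type of a finite complex.
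Take the classes $[P_S]$ with $\sum_{I\in S}2^{\ell(I)}=m$.
Proposition~\ref{pr:basis} gives condition (i) of Lemma~\ref{le:count}.  By
Propositions~\ref{pr:fixed} and~\ref{pr:estimate}, the reduced Poincar\'e
polynomial of $Y^{\Z/2}$ is $\sum_Sz^{g_S}$, where $g_S=\sum_{I\in S}g_I$.
Moreover $g_S$ is at least the fixed degree of $[P_S]$.  This gives (ii), so the
$[P_S]$ form a basis.
\end{proof}

\begin{remark}
The last assertion of Lemma~\ref{le:count} shows that all the inequalities in
Proposition~\ref{pr:estimate} are equalities.
\end{remark}

\section{Iterated loop spaces}
\label{se:loop}

To pass from spheres to other spaces we use an idea of Dold \cite{Do}.  For a
pointed space or simplicial set $K$, let $K^{[m]}$ be obtained from
$K^{\wedge m}/\Sigma_m$ by collapsing the points that have two equal coordinates.
If $M$ is locally compact Hausdorff with one-point compactification $M^+$, then
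$(M^+)^{[m]}=B_m(M)^+$.  These spaces were used to study configuration spaces by
L\"offler and Milgram \cite{LM}.

\begin{lemma}\label{le:Dold}
If $K\sim L$, then $D_m(V;K)\sim D_m(V;L)$ and $K^{[m]}\sim L^{[m]}$.
\end{lemma}

\begin{proof}
We may take $K$ and $L$ to be pointed simplicial sets with $\Z/2$-action, and we
may replace $F_m(V)$ by its singular simplicial set $E$.  Let $A$ be the reduced
free simplicial $\F_2$-module on $K$.  The corresponding modules for $D_m(V;K)$
and $K^{[m]}$ are
\[ \F_2[E]\otimes_{\Sigma_m}A^{\otimes m}\qquad\text{and}\qquad\Lambda^mA, \]
where all constructions are made degreewise.  The second identification holds
because, over $\F_2$, an exterior power of a based vector space has the
$m$-element subsets of the basis as a basis, with no signs.

Both expressions are functors of the simplicial $\F_2[\Z/2]$-module $A$, and both
preserve simplicial homotopies.  Indeed, a homotopy from $A$ to $A'$ is a
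compatible family of equivariant linear maps $h_\omega\colon A_j\to A'_j$, indexed
by the $j$-simplices $\omega$ of $\Delta[1]$, and we can replace $h_\omega$ by
$1\otimes h_\omega^{\otimes m}$ or by $\Lambda^mh_\omega$.  Under the Dold--Kan
correspondence for $\F_2[\Z/2]$-modules, simplicial homotopy equivalences
correspond to chain homotopy equivalences.  The lemma follows.
\end{proof}

The next result is the homological form of the equivariant Snaith splitting; see
\cite[VII.5]{LMS}.  We include a proof to make clear that $V$ is arbitrary.

\begin{lemma}\label{le:split}
If $X$ and $X^{\Z/2}$ are connected, then
$(\Omega^V\Sigma^VX)_+\sim\bigvee_{m\ge0}D_m(V;X)$.
\end{lemma}

\begin{proof}
Let $C(V;X)$ be the space of finite configurations in $V$ with labels in $X$, in
which a point labelled by the basepoint is deleted.  The approximation theorem of
Rourke and Sanderson \cite[Theorem 1]{RS} says that $C(V;X)$ is equivariantly
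weakly equivalent to $\Omega^V\Sigma^VX$, for every $V$; see also
\cite[Section 1.2]{GM}.

Make the simplicial replacements of the previous proof.  They do not change the
equivariant homotopy types of the quotients $D_m(V;X)$ of the filtration by
number of points, so they do not change $C(V;X)$ up to $\sim$.  Every simplex of
$C(V;X)$ is now a unique configuration with no basepoint labels.  Send it to the
sum of all its subconfigurations, where one with $m$ points is viewed as a
simplex of $D_m(V;X)$.  This defines an equivariant map of simplicial modules.
It is unitriangular with respect to the number of points, so it is an
isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:loop}]
Suppose first that (i) and (ii) hold.  By Corollary~\ref{co:free} we have
$X\sim S^{W_1}\vee\cdots\vee S^{W_r}$.  Each $W_i^{\Z/2}$ is nonzero, because
$X^{\Z/2}$ is connected.  By Lemmas~\ref{le:Dold} and~\ref{le:split} we may
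assume that $X$ is equal to this wedge.  If $r\le1$ the result follows from
Lemma~\ref{le:split} and Theorem~\ref{th:main}.

If $r\ge2$, write $V=V'\oplus\R$ and put $Y_i=S^{V'\oplus W_i}$.  Consider the
Hilton--Milnor map \cite[XI.6]{Wh}
\[ \prod_\lambda\Omega\Sigma\,\lambda(Y_1,\ldots,Y_r)\longrightarrow
   \Omega\Sigma(Y_1\vee\cdots\vee Y_r). \]
Here the product is the weak product over the basic products, and
$\lambda(Y_1,\ldots,Y_r)$ is the smash product of the $Y_i$ corresponding to the
letters of $\lambda$.  The map is built from Samelson products and loop
multiplication, so it can be constructed equivariantly.  Passage to fixed sets
commutes with $\Omega$, $\Sigma$, wedges and smash products.  So the map on fixed
sets is the Hilton--Milnor map for the connected spaces $Y_i^{\Z/2}$.  It follows
that the map is an equivariant weak equivalence.  Applying $\Omega^{V'}$ gives
\[ \Omega^V\Sigma^VX\simeq\prod_\lambda\Omega^V\Sigma^VS^{W_\lambda}. \]
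If $\lambda$ has $l$ letters, then $W_\lambda$ is the sum of the corresponding
$W_i$ and of $l-1$ copies of $V'$.  So $W_\lambda$ has type $\theta_\lambda$.  We
know the homology of each factor from the case $r=1$.  The K\"unneth isomorphism
for free modules, followed by passage to the colimit over finite products, gives
the stated basis.

Conversely, suppose $H_{*,*}(\Omega^V\Sigma^VX)$ is free.  Since
$D_1(V;X)\simeq X$, Lemma~\ref{le:split} and Corollary~\ref{co:free} show that
$\tH_{*,*}(X)$ is free.  Assume that $a=0$ and that
$X\sim S^{W_1}\vee S^{W_2}\vee\cdots$ has at least two summands.  By
Lemma~\ref{le:Dold}, $D_2(V;X)$ is $\sim$ to a space having
\[ F_2(V)_+\wedge S^{W_1\oplus W_2}\simeq
   (S^{b-1}_{\mathrm{an}})_+\wedge S^{W_1\oplus W_2} \]
as a wedge summand.  This summand is not maximal, so its homology does not embed
in a free module.  This is a contradiction.
\end{proof}

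\section{Configuration spaces of manifolds}
\label{se:manifolds}

Call a locally compact Hausdorff $\Z/2$-space $M$ \dfn{tame} if $M^+$ is the
realization of a finite pointed simplicial set with $\Z/2$-action.  By
equivariant triangulation, this includes the interiors of compact smooth
$\Z/2$-manifolds and the complex loci of quasi-projective real varieties.  A tame
space has the equivariant homotopy type of a finite complex.  If $M$ is tame then
so is $B_m(M)$, since $B_m(M)^+=(M^+)^{[m]}$.  A tame smooth manifold $N$ is
maximal if and only if $N^+$ is, by mod $2$ Poincar\'e duality on $N$ and on the
components of $N^{\Z/2}$.

For tame $M$, Theorem~\ref{th:May} says that
\[ M^+\sim N_1^+\vee\cdots\vee N_r^+=(N_1\amalg\cdots\amalg N_r)^+, \]
where each $N_i$ is a representation or has the form
$\R^j\times S^s_{\mathrm{an}}$.  Lemma~\ref{le:Dold} then gives
\begin{equation}\label{eq:decomp}
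 B_m(M)^+\sim\bigvee_{m_1+\cdots+m_r=m}
   B_{m_1}(N_1)^+\wedge\cdots\wedge B_{m_r}(N_r)^+.
\end{equation}

\subsection*{Duality}
The following combines Atiyah duality with a known case of the equivariant Thom
isomorphism; compare \cite{CW,Ha}.  We write $N^\xi$ for a Thom space.

\begin{lemma}\label{le:dual}
Let $N$ be the interior of a compact smooth $\Z/2$-manifold, with tangent bundle
$T$.  Let $\xi$ be an equivariant vector bundle and $R$ a representation.  Assume
that $T\oplus\xi$ has rank $\dim R$, and that its fiber at every fixed point is
isomorphic to $R$.  Then there is an isomorphism of $\M_2$-modules
$\tH^{\alpha}(N^+)\cong\tH_{R-\alpha}(N^\xi)$, $\alpha\in RO(\Z/2)$.
\end{lemma}

\begin{proof}
Put $\zeta=T\oplus\xi$, and replace $N$ by an equivalent finite complex.  A fixed
$j$-cell contributes $S^j\wedge S^R$ to $N^\zeta$, and a free $j$-cell
contributes $(\Z/2)_+\wedge S^j\wedge S^R$.  In degrees $R+i$, $i\in\Z$, the
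cohomology of either space is $\F_2$ for $i=j$ and zero otherwise.  So
$\tH^R(N^\zeta)$ is the zeroth cohomology of $N$ with a local coefficient system
whose groups are all $\F_2$ and whose maps are all isomorphisms.  The section $1$
gives a class that restricts to the generator over each orbit.

This class and the Thom diagonal define a map
$H\wedge N^{-T+\zeta}\to H\wedge N^{-T}\wedge S^R$.  It is an equivalence over
each cell, and therefore an equivalence.  Finally, $N^{-T+\zeta}=N^\xi$, and
$N^{-T}$ is the Spanier--Whitehead dual of $N^+$ by \cite[III.5]{LMS}.
\end{proof}

We apply the lemma only to configuration spaces of representations and of smooth
real varieties.  These are smooth and semialgebraic, so they are interiors of
compact smooth $\Z/2$-manifolds.

Let $U$ and $W$ be representations with $U\oplus W\cong\C^e$.  Take $N=B_m(U)$
and $\xi=F_m(U)\times_{\Sigma_m}W^m$.  The fiber of $T\oplus\xi$ at an invariant
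configuration $c$ is $\C^e\otimes_\R\R[c]$.  Since $\C$ is the regular
representation, this fiber is $\C^{me}$.  Hence
\begin{equation}\label{eq:dual}
 \tH^\alpha(B_m(U)^+)\cong\tH_{\C^{me}-\alpha}(D_m(U;S^W)).
\end{equation}

The definition of $Q_i$ makes sense for arbitrary pairs of integers.  Below we
write $Q_I^U$ to show the dependence on the representation.

\begin{thm}\label{th:compact}
Let $M$ be tame, and suppose $M^+\sim S^{U_1}\vee\cdots\vee S^{U_r}$, where $U_i$
has type $\eta_i$.  Then $\tH^{*,*}(B_m(M)^+)$ is free, and its rank series is
the coefficient of $u^m$ in
\[ \prod_{i=1}^r\ \prod_{I\text{ admissible for }U_i}
   \Bigl(1+u^{2^{\ell(I)}}\bigl[-Q^{U_i}_I(-\eta_i)\bigr]\Bigr). \]
\end{thm}

\begin{proof}
By Theorem~\ref{th:main} each $B_m(U_i)$ is maximal, so $B_m(U_i)^+$ is $\sim$ to
a wedge of representation spheres.  In view of \eqref{eq:decomp} it suffices to
treat the case $M=U$, of type $\eta$.  Choose $W$ with $U\oplus W\cong\C^e$.  By
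\eqref{eq:dual} and Theorem~\ref{th:main}, the generators have types
\[ m\ty{2e,e}-\sum_{I\in S}Q^U_I\bigl(\ty{2e,e}-\eta\bigr). \]
Adding $\ty{2,1}$ to a type adds $2$ to every entry of \eqref{eq:list}.  So
$Q_I(\theta+\ty{2,1})=Q_I\theta+2^{\ell(I)}\ty{2,1}$, and the displayed type
equals $-\sum_{I\in S}Q_I^U(-\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:variety}]
The manifold $B_m(M)$ is the complex locus of a smooth real variety of dimension
$me$, so its tangent representation at each fixed point is $\C^{me}$.
Lemma~\ref{le:dual} with $\xi=0$ gives
\[ \tH^\alpha(B_m(M)^+)\cong H_{\C^{me}-\alpha}(B_m(M)). \]
Since $M$ and $M^+$ are maximal, we have $M_+\sim\bigvee S^{W_i}$ and
$M^+\sim\bigvee S^{U_i}$ for some representations $W_i$ and $U_i$, where $W_i$
has type $\theta_i$.  The case $m=1$ of the isomorphism above shows that, after
renumbering, $U_i\oplus W_i\cong\C^e$.  Combining that isomorphism with
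\eqref{eq:decomp} and \eqref{eq:dual} yields
\[ H_{*,*}(B_m(M))\cong\bigoplus_{m_1+\cdots+m_r=m}\ \bigotimes_{i=1}^r
   \tH_{*,*}(D_{m_i}(U_i;S^{W_i})), \]
with tensor products over $\M_2$.  Now use Theorem~\ref{th:main}.
\end{proof}

\subsection*{Maximality}
To prove Theorem~\ref{th:maximal} we must also examine the antipodal summands.

\begin{lemma}\label{le:antipodal}
Let $N=\R^j\times S^s_{\mathrm{an}}$ with $j+s\ge1$, and let $m\ge1$.  Then
$B_m(N)$ is maximal if and only if $j=0$ and $m$ is even.
\end{lemma}

\begin{proof}
For odd $m$ the space is nonempty and has no fixed points, so it is not maximal.
For even $m$ the fixed set is $B_{m/2}(\R^j\times\R P^s)$.

Put $k=j+s$, and let $\epsilon_i(u)$ be the value of $E_i(n;u)$ at $z=1$, which
is independent of $n$.  By Theorem~\ref{th:BCT}, the total Betti numbers of the
spaces $B_m(N)$ and of their fixed sets have generating functions
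\[ A(u)=\epsilon_k(u)\epsilon_j(u)\qquad\text{and}\qquad
   A'(u)=\prod_{i=j}^k\epsilon_i(u^2). \]
Iterating \eqref{eq:EHP} gives
$\epsilon_k(u)=(1+u)\prod_{i=1}^k\epsilon_i(u^2)$.  So the part of $A(u)$
consisting of even powers of $u$ is
\[ (1+u^2)\prod_{i=1}^k\epsilon_i(u^2)\prod_{i=1}^j\epsilon_i(u^2). \]
If $j=0$ this equals $A'(u)$, because $\epsilon_0(u^2)=1+u^2$.  If $j\ge1$ it is
coefficientwise at least $(1+u^2)A'(u)$.  Every even power of $u$ occurs in
$A'(u)$, so in that case the coefficient of $u^m$ in $A$ exceeds the one in $A'$
for all even $m\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:maximal}]
If $M$ is maximal then so is $B_m(M)$, by Theorem~\ref{th:compact} and
Corollary~\ref{co:free}.  Suppose that $M$ is not maximal.  Then we can assume
that $N_1$ in \eqref{eq:decomp} is of the form $\R^j\times S^s_{\mathrm{an}}$.
Some $N_i$ has positive dimension, because $M$ has nonzero compactly supported
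cohomology in its top degree.

A wedge summand in \eqref{eq:decomp} with $m_1$ odd has no fixed points other
than the basepoint.  It has nonzero singular homology provided that all the
manifolds $B_{m_i}(N_i)$ are nonempty, and this holds if for each $i$ either
$m_i\le1$ or $\dim N_i>0$.  If there is such a summand then $B_m(M)$ is not
maximal, by Corollary~\ref{co:free}.

When $r\ge2$ such a summand always exists.  If $\dim N_i>0$ for some $i\ne1$,
take $m_1=1$ and $m_i=m-1$.  Otherwise $\dim N_1>0$, and we take $(m_1,m_2)$ to
be whichever of $(m,0)$ and $(m-1,1)$ has $m_1$ odd.  In both cases the remaining
$m_i$ are zero.

When $r=1$, Lemma~\ref{le:antipodal} shows that $B_m(M)$ is maximal exactly when
$m$ is even and $j=0$.  So it remains to see that ``$r=1$ and $j=0$'' is the
condition on $M$ in (ii).  If $M^+\sim(S^s_{\mathrm{an}})_+$, then $M$ has no
fixed points, it is compact because $\tH^0(M^+)\ne0$, and it has the mod $2$
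homology of a sphere.  Conversely, if $M$ is as in (ii), then the Betti numbers
of $M$ and of its empty fixed set allow only one summand, which is antipodal and
has $j=0$.
\end{proof}

\section{Examples}
\label{se:examples}

\begin{ex}
For $V=\C$ the operations are
\[ Q_0\ty{n,f}=\ty{2n,\min(2f,n)},\qquad Q_1\ty{n,f}=\ty{2n+1,\max(2f,n)}. \]
Take $W=\R$.  Then $Q_1^k\ty{1,1}=\ty{2^{k+1}-1,2^k}$, and $Q_0$ sends this to
$(2^{k+1}-1)\ty{2,1}$.  Further applications of $Q_0$ double the type.  So
$H_{*,*}(\Omega^\C S^{\C\oplus\R})$ has the same rank series as an exterior
algebra on classes of bidegrees $(2^{k+1}-1,2^k-1)$, $k\ge0$, tensored with a
polynomial algebra on classes of bidegrees $(2^k-1)(2,1)$, $k\ge1$.  This agrees
with \cite[Theorem 4.1]{BW}.

Now take $W=0$.  The space $B_m(\C)$ classifies the braid group, and the
involution is complex conjugation.  For $k\ge1$ we find
$Q_1^k\ty{0,0}=\ty{2^k-1,2^{k-1}-1}$, and $Q_0$ doubles all the types that occur.
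Hence
\[ \cP_\C(\ty{0,0})=\frac1{1-u}\prod_{k\ge1}
   \frac1{1-u^{2^k}x^{2^k-1}y^{2^{k-1}}}. \]
\end{ex}

\begin{ex}
Consider $B_4(\C^2)$, so that $a=b=2$.  The operations $Q_0,\ldots,Q_3$ take
$\ty{0,0}$ to $\ty{0,0}$, $\ty{1,0}$, $\ty{2,1}$ and $\ty{3,1}$.  A basis for
$H_{*,*}(B_4(\C^2))$ consists of six products of two of these, together with ten
classes indexed by the admissible sequences of length two.  The chart below shows
the number of generators in each bidegree $(p,q)$.
\[
\begin{array}{c|cccccccccc}
q=5& & & & & & & & &1&1\\
4& & & & & & &1&1& & \\
3& & & & &1&2&1& & & \\
2& & &1&3&1& & & & & \\
1& &1&1& & & & & & & \\
0&1& & & & & & & & & \\ \hline
 &p=0&1&2&3&4&5&6&7&8&9
\end{array}
\]
The sums along the diagonals of slope one are $3,5,4,3,1$.  These are the Betti
numbers of the real locus, whose three components have Poincar\'e polynomials
$1+z+z^2+z^3$, $(1+z)^2$ and $1+2z+2z^2+2z^3+z^4$.
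\end{ex}

\begin{ex}
Let $M$ be a maximal smooth projective real curve of genus $g$.  Its fixed set
consists of $g+1$ circles.  So $H_{*,*}(M)$ has one generator in each of the
bidegrees $(0,0)$ and $(2,1)$, and $g$ generators in each of $(1,0)$ and $(1,1)$.
Theorem~\ref{th:variety} says that the rank series of $H_{*,*}(B_m(M))$ is the
coefficient of $u^m$ in
\[ \frac{1+ux^2y}{1-u}
   \left(\frac{1+ux}{(1-uxy)(1-u^2x^2y)}\right)^{g}
   \prod_{k\ge1}\frac1{1-u^{2^k}x^{2^k-1}y^{2^{k-1}}}. \]
Putting $y=1$ gives the Betti numbers of $B_m(M)$.  Putting $x=z$ and $y=z^{-1}$
gives those of its real locus.
\end{ex}

\end{document}
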